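\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{Tight Tradeoffs for Fully Dynamic\\ Unconstrained Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider maintaining an approximate maximizer of a nonnegative submodular
function under insertions and deletions, with at most $N$ elements active
at once. A random subset achieves ratio $1/4$. We determine, up to
constant factors, how much more can be achieved with $u$ amortized value
queries per update. For all $\log^5N\le u\le N$, the optimal ratio is
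\[
 \frac14+\Theta\!\left(\Bigl(\frac{\log u}{\log N}\Bigr)^{2/3}\right).
\]
With $\widetilde O_K(N^{1/K})$ queries, this raises Hajiaghayi's advantage
over $1/4$ from $\Omega(K^{-2})$ to the optimal order $K^{-2/3}$. It also
shows that subpolynomial update cost permits no fixed improvement over
$1/4$, even for directed cuts and an update sequence known in advance.

With $\widetilde O_\eps(\sqrt N)$ queries we improve the ratio from $0.3177$
to $16/47-\eps$, where $16/47>0.3404$. Every fixed ratio above $8/17$
requires $\Omega(N/\log^2N)$ queries per update. In contrast, if the
updates are all insertions or all deletions, the optimal ratio $1/2-\eps$
can be maintained with polylogarithmic cost.
\end{abstract}

\section{Introduction}

In unconstrained submodular maximization, one has value-oracle access to a
nonnegative submodular function $f$ and seeks a set of largest value. The
static problem is well understood. Feige, Mirrokni, and
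Vondr\'ak~\cite{FMV11} proved that a uniformly random set has ratio $1/4$
and that any fixed ratio above $1/2$ needs exponentially many queries. The
double-greedy algorithm of Buchbinder, Feldman, Naor, and
Schwartz~\cite{BFNS15} reaches $1/2$ with linearly many.

In the fully dynamic problem, an oblivious sequence of insertions and
deletions determines an active universe $U_t$ of at most $N$ elements. An
algorithm has ratio $\rho$ if at every time $t$ it stores a set
$S_t\subseteq U_t$ with
\[
 \E f(S_t)\ge\rho\OPT_t,\qquad \OPT_t=\max_{S\subseteq U_t}f(S).
\]
The static algorithms give ratio $1/4$ at constant cost per update and
ratio $1/2$ at linear cost.

Banihashem et al.~\cite{BGHJM26} obtained intermediate guarantees for
insertions and for deletions announced in advance.
Hajiaghayi~\cite{Haj26} then treated arbitrary updates. He maintains a set
of ratio $1/4+\Omega(K^{-2})$ with $\widetilde O_K(N^{1/K})$ amortized
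queries, and a set of ratio $0.3177$ with $\widetilde O(\sqrt N)$. He also
shows that the \emph{number} $\OPT_t$ can be estimated within
$\sqrt2-1-\eps$ at polylogarithmic cost. These results leave open whether a
\emph{set} of ratio $1/2-\eps$, or of any fixed ratio above $1/4$, can be
maintained at that cost. We show that it cannot, and we find the order of
the best advantage over $1/4$ for all budgets from polylogarithmic to
linear.

\subsection{Our results}

Let $\rho(N,u)$ be the supremum of the ratios of algorithms that, starting
from the empty universe, make at most $uT$ expected queries on every
sequence of $T\ge1$ updates. As in~\cite{Haj26}, only oracle queries are
counted.

\begin{theorem}[Optimal tradeoff]\label{thm:main}
For all sufficiently large $N$ and all $\log^5N\le u\le N$,
\[
 \rho(N,u)=\frac14+\Theta\!\left(\Bigl(\frac{\log u}{\log N}\Bigr)^{2/3}\right),
\]
with absolute implied constants. More precisely:
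\begin{enumerate}
\item[(a)] For every integer $K\ge2$, there is a fully dynamic algorithm with
\[
 \E f(S_t)\ge\left(\frac14+\frac1{40000\,K^{2/3}}\right)\OPT_t .
\]
On $n_0$ initial elements and $T$ updates it always makes
$O\bigl(1+(n_0+TKN^{1/K})K^{2/3}\log^3(NK)\bigr)$ queries.
\item[(b)] For every $u\ge1$,
\[
 \rho(N,u)\le\frac14+O\!\left(\Bigl(\frac{\log(u\log N)}{\log N}\Bigr)^{2/3}\right).
\]
This holds for weighted directed cut functions, even if the algorithm
knows the entire update sequence and may query inactive elements.
\end{enumerate}
\end{theorem}

Equivalently, for small fixed $\eps>0$, the update complexity of ratio
$1/4+\eps$ is $N^{\Theta(\eps^{3/2})}$. Part~(b), together with the
estimator of~\cite{Haj26}, separates maintaining a solution from estimating
its value.

For large budgets we prove explicit constants. In particular, the static
ratio $1/2$ cannot be maintained substantially faster than by recomputing
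after every update.

\begin{theorem}[Large budgets]\label{thm:large}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] There is a fully dynamic algorithm of ratio $16/47-\eps$ that
always makes $\widetilde O_\eps(1+n_0+T\sqrt N)$ queries.
\item[(b)] There is $c_\eps>0$ such that $\rho(N,u)\le8/17+\eps$ whenever $N$
is large and $u\le c_\eps N/\log^2N$. Again, the algorithm may know the
update sequence and query inactive elements.
\end{enumerate}
\end{theorem}

Both barriers depend on mixing insertions with deletions.

\begin{theorem}[One-sided updates]\label{thm:one}
Let $0<\eps<1/2$. If all updates are insertions, or all are deletions, then
ratio $1/2-\eps$ can be maintained with
$O\bigl(1+(n_0+T)\eps^{-3}\log^3(N/\eps)\bigr)$ expected queries. No advance
information is needed.
\end{theorem}

The constant $1/2$ is optimal by~\cite{FMV11}. All our algorithms query
only sets of active elements. Table~\ref{tab} compares the bounds with
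earlier ones. We do not determine the constant in Theorem~\ref{thm:main} or
close the gap between $16/47$ and $8/17$. We also do not improve the value
estimator of~\cite{Haj26}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Updates and cost & Earlier ratio & Our ratio & Upper bound\\
\midrule
Mixed, $\widetilde O_K(N^{1/K})$ & $\frac14+\Omega(K^{-2})$ \cite{Haj26}
 & $\frac14+\Omega(K^{-2/3})$ & $\frac14+O(K^{-2/3})$\\[2pt]
Mixed, $\widetilde O_\eps(\sqrt N)$ & $0.3177$ \cite{Haj26}
 & $16/47-\eps$ & $8/17+\eps$\\[2pt]
One-sided, polylogarithmic & $\sqrt2-1-\eps$ (deletions) \cite{Haj26}
 & $1/2-\eps$ & $1/2+\eps$ \cite{FMV11}\\
\bottomrule
\end{tabular}
\caption{Ratios for maintained sets. Entries without a citation are proved
here. For insertions only, \cite{BGHJM26} gives $0.30$ at square-root cost.}
\label{tab}
\end{table}

\subsection{Our approach and techniques}

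The exponent $2/3$ comes from directed cuts in acyclic digraphs. A budget
of $N^{1/K}$ divides the active elements into about $K$ age classes, or
\emph{cohorts}. An algorithm can afford to examine a cohort in the presence
of older ones, but not to reexamine it whenever the younger ones change.

\paragraph{The lower bound.}
Take a weighted acyclic digraph on the cohorts, with arcs from younger to
older. We let each arc leave all of its tail cohort and enter a small
hidden part of its head cohort. The optimum omits the hidden parts and cuts
almost all the weight. The hidden parts are redrawn too often to be
learned, so the algorithm obtains little more than a directed cut of the
digraph on cohorts. We construct such a digraph in which every directed cut
has at most a $1/4+O(K^{-2/3})$ fraction of the weight.

\paragraph{The matching algorithm.}
We keep a single chain, ordered by cohort, on a random subset of the active
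elements, and retain the elements of positive marginal. The sampling is
negatively correlated within blocks of consecutive cohorts, and its density
grows slowly from block to block. As in~\cite{Haj26}, errors are measured
by the slack $\eta$ in the $1/4$ guarantee of a uniform sample. The
analysis there loses $O(\eta)$ per cohort; ours loses $O(\eta)$ in total.
For this we split every cohort into random layers. The layers allow the
predecessors of each element to be compared with one common family of
random sets, over which the errors telescope.

\paragraph{One-sided updates.}
Padding a solution with a sparse random set costs little value. Afterwards,
the loss from a deletion is at most the marginal of the deleted element
with respect to the padding. These marginals are controlled by a chain in
reverse deletion order, so their expected total is $O_\eps(\OPT)$. Hence
double greedy has to be rerun only rarely. Reversing time handles
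insertions. Using the decremental algorithm as the core of a
core-and-buffer scheme gives Theorem~\ref{thm:large}(a).

\subsection{Related work}

The closest work is~\cite{Haj26}. From it we take value windows, the cohort
hierarchy, fixed-size sampling of cohorts, and the half-sampling slack. Our
Lemma~\ref{lem:chain} is a deterministic variant of its anchor structure.
Section~\ref{sec:sqrt} follows its two-extension argument, which builds
on~\cite{BGHJM26}; the improvement there comes from the stronger core.

Directed cuts in acyclic digraphs were studied by Alon, Bollob\'as,
Gy\'arf\'as, Lehel, and Scott~\cite{ABGLS07}. Ai, Gerke, Gutin, Yeo, and
Zhou~\cite{AGGYZ23} considered the largest fraction $c_\nu$ of the weight
that can always be cut when the longest path has $\nu$ vertices. They
proved $\Omega(\nu^{-2/3})\le c_\nu-1/4\le O(\nu^{-1/2})$ and left the
asymptotics open. Lemma~\ref{lem:dag} gives $c_\nu=1/4+\Theta(\nu^{-2/3})$.
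Superposed transitive tournaments, and blockwise sampling with drifting
densities, are ideas from this line of work.

Chen and Peng~\cite{CP22} used depth-first traversals of trees to prove
dynamic lower bounds under a cardinality constraint. Li et
al.~\cite{LFKK22} proved a static $\Omega(N/\log N)$ query bound for beating
$1/4$; like them, we limit the information in one oracle answer.
Theorem~\ref{thm:large}(b) also uses the hidden bisection of~\cite{FMV11}.
The threshold $1/4$ is known for online algorithms without
preemption~\cite{BFS15}, and for constant recourse under a cardinality
constraint~\cite{Agg26}, where groups of decreasing sizes also appear.
Those bounds restrict changes to the output, whereas ours restrict only
queries.

\paragraph{Organization.}
Section~\ref{sec:alg} proves Theorem~\ref{thm:main}(a).
Section~\ref{sec:lower} proves both lower bounds. Section~\ref{sec:one}
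gives the one-sided and square-root algorithms.

\section{An optimal approximation-update tradeoff}\label{sec:alg}

We first maintain a chain, then analyze the random set on which it is
built, and finally give the dynamic schedule.

\subsection{Model and preliminaries}

The function $f:2^V\to\mathbb R_{\ge0}$ is fixed and submodular, and
$N\ge2$. Write $f_0=f(\varnothing)$, $f(i\mid S)=f(S\cup\{i\})-f(S)$, and
$\OPT(C)=\max_{S\subseteq C}f(S)$. The set $C(p)$ contains each element of
$C$ independently with probability $p$. A reinserted element receives fresh
random choices. The output must be listable without further queries.
Logarithms are natural, and $[n]=\{1,\ldots,n\}$.

A \emph{chain} is a linearly ordered set $W$. Let $w_i$ be the marginal of
$i$ with respect to all its predecessors. Diminishing returns gives
Edmonds' bound~\cite{Edm70}
\begin{equation}\label{eq:edmonds}
 f(S)\ge f_0+\sum_{i\in S}w_i\qquad(S\subseteq W),
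\end{equation}
with equality for $S=W$. Applying it to the positive marginals gives
\begin{equation}\label{eq:mass}
 f_0+\sum_i(w_i)_+\le\OPT(W),\qquad \sum_i|w_i|\le2\OPT(W).
\end{equation}
Suppose that a random $R\subseteq W$ contains each element with probability
$p$, not necessarily independently, and that $X\cap W=\varnothing$.
Averaging \eqref{eq:edmonds} for the function $f(X\cup\cdot)$ gives the
sampling bound of~\cite{FMV11}:
\begin{equation}\label{eq:sample}
 \E f(X\cup R)\ge(1-p)f(X)+pf(X\cup W).
\end{equation}
Now partition $W$ into parts and apply \eqref{eq:sample} to one part at a
time. This shows that $\E f(X\cup W(p))$ is at least the expected value
obtained by adding each part to $X$ as a whole, independently with
probability $p$. We call this the \emph{corner bound}.

We remove the dependence on the range of $f$ by the value windows
of~\cite{Haj26}. Fix $0<\xi\le1/4$ and put $v_i=f(i\mid\varnothing)$. For
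each $A=2^j\ge f_0$ with $j\in\mathbb Z$, the \emph{window of scale $A$} is
\[
 W_A=\{i\in U_t:\xi A/N\le v_i\le A\}.
\]
An element belongs to $O(\log(N/\xi))$ windows, and
$\OPT(W_A)\le(N+1)A$. Let $a_*$ be the maximum of $f_0$ and all $v_i$ with
$i\in U_t$. If $a_*=0$, then $\OPT_t=0$. Otherwise the \emph{selected}
window is the one of least scale $A\ge a_*$.

\begin{lemma}[Selected window]\label{lem:window}
The selected window satisfies $A\le2\OPT(W_A)$ and
$\OPT(W_A)\ge(1-2\xi)\OPT_t$.
\end{lemma}
\begin{proof}
We have $A<2a_*$. Either $a_*=f_0$ or $a_*=v_i$ for some $i\in W_A$, so
$a_*\le\OPT(W_A)$. Every active element outside $W_A$ has $v_i<\xi A/N$.
Removing these elements from an optimum loses at most
$\xi A\le2\xi\OPT_t$.
\end{proof}

Each of our algorithms runs a separate copy on every window, created when
the first element of that window appears. It reports the answer of the
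selected window, or $\varnothing$ if that window is empty or $a_*=0$.

\subsection{Maintaining a chain under appends and deletions}

\begin{lemma}[Chain maintenance]\label{lem:chain}
Let $W$ be an initially empty chain inside a window of scale $A$. Suppose
it changes by appending elements at its end and deleting arbitrary
elements. A deterministic algorithm maintains $S\subseteq W$ with
\[
 f(S)\ge f_0+\sum_{i\in W}(w_i)_+-4\xi\OPT(W)-2\xi A .
\]
After $n$ appends and any number of deletions, it has made
$O(n\xi^{-1}\log^2N)$ queries.
\end{lemma}
\begin{proof}
Store an anchor $b_i$, set to $w_i$ when $i$ is appended, and let
$S=\{i:b_i>0\}$. No operation decreases an existing marginal, so
$d_i:=w_i-b_i\ge0$. Put $\theta=A/N$, and call an interval $I$ of the chain
\emph{stale} if
\[
 \sum_{i\in I}d_i>\xi\sum_{i\in I}(|b_i|+\theta).
\]
The sum $\sum_{i\in I}w_i$ is a difference of two prefix values, so this
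test takes two queries. One of the two halves of a stale interval is stale.
After every operation, while the whole chain is stale, find a stale
singleton $\{i\}$ by bisection and reset $b_i$ to $w_i$.

When this stops, \eqref{eq:mass} and $|b_i|\le|w_i|+d_i$ give
$\sum_id_i\le\xi(2\OPT(W)+\sum_id_i+A)$. Hence
$\sum_id_i\le4\xi\OPT(W)+2\xi A$. By \eqref{eq:edmonds},
\[
 f(S)\ge f_0+\sum_i(b_i)_+\ge f_0+\sum_i(w_i)_+-\sum_id_i .
\]

A reset increases $\int_0^{b_i}dy/(|y|+\theta)$ by at least $\xi/(1+\xi)$.
Since $|b_i|\le(N+1)A$, this integral has absolute value $O(\log N)$. Each
append therefore leads to $O(\xi^{-1}\log N)$ resets, of $O(\log N)$
queries each. The last test after a deletion is charged to the append of
the deleted element.
\end{proof}

\subsection{Layered sampling of cohorts}\label{sec:layers}

Fix an integer $h\ge1$ and put $L=8h^2$. Let $C_1,\ldots,C_{hL}$ be a fixed
partition of a universe $U$ into cohorts, some of which may be empty.
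Divide the cohort indices into $h$ consecutive \emph{blocks} of length $L$.
Make the following independent choices.
\begin{enumerate}
\item Give every element a uniform \emph{layer} in $\{1,2,3\}$.
\item In each block, give the indices the \emph{ranks} $1,\ldots,L$ in
uniformly random order.
\item Draw a uniform bit $c\in\{0,1\}$.
\end{enumerate}
Put $s_k=L/2-h+k$ for $k\in[h]$. Let $J$ contain, from each block $k$, the
indices of rank at most $s_k-c$. The \emph{layered chain} lists, for
$j=1,2,\ldots,hL$, the first layer of $C_j$, followed by its second layer
if $j\in J$. The order within each of these pieces is arbitrary.

Fix an optimum $O\subseteq U$ and put
\[
 B=U\setminus O,\qquad M=f(O),\qquad \eta=4\E f(U(1/2))-M .
\]

\begin{theorem}[Layered-chain inequality]\label{thm:layer}
The marginals of the layered chain satisfy
\[
 \E\sum_i(w_i)_+\ge\left(\frac14+\frac1{72L}\right)M-15\eta .
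\]
\end{theorem}

The proof has three steps.

\subsubsection{Consequences of small slack}

\begin{lemma}[Complementary sets]\label{lem:slack}
We have $\eta\ge0$, and for all $X\subseteq O$ and $Y\subseteq B$,
\[
 f(X)+f(O\setminus X)\le M+2\eta,\qquad
 f(X\cup Y)+f(X\cup(B\setminus Y))\le f(X)+4\eta .
\]
\end{lemma}
\begin{proof}
For $X'\subseteq O$ put
$\Delta(X')=f(X'\cup Y)+f(X'\cup(B\setminus Y))-f(X')$. Submodularity gives
$\Delta(X')\ge f(X'\cup B)\ge0$. Apply the corner bound to the parts
$X,O\setminus X,Y,B\setminus Y$. With $X'$ running through the list
$\varnothing,X,O\setminus X,O$, it gives
\[
 4M+4\eta\ge\sum_{X'}\bigl(2f(X')+\Delta(X')\bigr)
 \ge2M+2\bigl[f(X)+f(O\setminus X)\bigr]+\Delta(X).
\]
The bracket is at least $M$ and $\Delta(X)\ge0$. All three claims follow.
\end{proof}

\subsubsection{Comparison with a common family of random sets}

Let $P$ be the set of elements of $O$ in layers $1$ and $2$. For a set $I$
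of cohort indices, let $Y(I)$ consist of all elements of $B$ in layer $1$,
together with the elements of $B$ in layer $2$ of the cohorts in $I$. Fix
an order of $O$ that lists the blocks in turn. Write $O_{<o}$ for the
predecessors of $o$ in this order, and $O_{\le k}$ for the part of $O$ in
the first $k$ blocks. For $o\in O$ define
\[
 \psi_o(I)=\E f\bigl(o\mid(P\setminus\{o\})\cup O_{<o}\cup Y(I)\bigr),
\]
where the expectation is over the layers. This function is nonincreasing in
$I$. For $0\le s\le L$, let $J(s)$ be the set of indices of rank at most
$s$ in all blocks. Put $\Psi_o(s)=\E\psi_o(J(s))$ and $z_k=(2s_k-1)/L$.
Set $w_o=0$ when $o$ is not in the chain.

\begin{lemma}[One optimal element]\label{lem:element}
If $o\in O$ lies in a cohort of block $k$, then
\[
 6\E w_o\ge\Psi_o(s_k)+(1+z_k)\Psi_o(s_k-1).
\]
\end{lemma}
\begin{proof}
Let $o\in C_j$, and write $s=s_k$, $\sigma=s/L$, and $\sigma'=(s-1)/L$.
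Then $s\ge4$ and $z:=z_k=\sigma+\sigma'\le1$.

If $o$ is in layer $1$, its predecessors in the chain lie in
$(P\setminus\{o\})\cup Y(J\cap[j-1])$. If it is in layer $2$ and $j\in J$,
they lie in $(P\setminus\{o\})\cup Y(J\cap[j])$. These two sets are
independent of the layer of $o$. Therefore
\begin{equation}\label{eq:twoterms}
 3\E w_o\ge\E\psi_o(J\cap[j-1])+\E\bigl[\mathbf 1_{j\in J}\,\psi_o(J\cap[j])\bigr].
\end{equation}

Let $I_a$ be a random index set that agrees with $J(s-1)$ outside block
$k$, and inside block $k$ is an independent uniform $a$-subset of the
indices other than $j$. Put $\psi^0_a=\E\psi_o(I_a)$ and
$\psi^1_a=\E\psi_o(I_a\cup\{j\})$. Outside block $k$, the set $J\cap[j]$ is
contained in $J(s-1)$, because earlier blocks have thresholds at most
$s-1$. Inside block $k$, it is contained in $J(s-c)$. Conditioning
\eqref{eq:twoterms} on $c$ and on whether $j\in J$ gives
\begin{align*}
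 6\E w_o\ge{}&(1-\sigma)\psi^0_s+\sigma\psi^0_{s-1}+\sigma\psi^1_{s-1}\\
 &+(1-\sigma')\psi^0_{s-1}+\sigma'\psi^0_{s-2}+\sigma'\psi^1_{s-2}.
\end{align*}
Conditioning $J(s)$ and $J(s-1)$ on whether they contain $j$ gives
\[
 \Psi_o(s)\le(1-\sigma)\psi^0_s+\sigma\psi^1_{s-1},\qquad
 \Psi_o(s-1)=(1-\sigma')\psi^0_{s-1}+\sigma'\psi^1_{s-2}.
\]
This accounts for four of the six terms. By monotonicity, $\psi^0_{s-2}$ is
at least both $\psi^1_{s-2}$ and $\psi^0_{s-1}$. The other two terms
therefore satisfy
\[
 \sigma\psi^0_{s-1}+\sigma'\psi^0_{s-2}-z\Psi_o(s-1)
 \ge\sigma'(1-z)\bigl(\psi^0_{s-2}-\psi^0_{s-1}\bigr)\ge0.\qedhere
\]
\end{proof}

\subsubsection{Summing over the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
For $0\le k\le h$ and $0\le s\le L$, define
\[
 G_k(s)=3\E f\bigl(P\cup O_{\le k}\cup Y(J(s))\bigr),\qquad
 \mu_k=3\E f(P\cup O_{\le k}).
\]
An element of $O$ is outside $P$ with probability $1/3$, independently of
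all other choices. By telescoping, the sum of $\Psi_o(s)$ over the elements
of $O$ in block $k$ is $G_k(s)-G_{k-1}(s)$. Lemma~\ref{lem:element} now gives
\begin{equation}\label{eq:blocksum}
 6\E\sum_i(w_i)_+\ge\sum_{k=1}^h
 \Bigl[(G_k-G_{k-1})(s_k)+(1+z_k)(G_k-G_{k-1})(s_k-1)\Bigr].
\end{equation}

The set $Y(J(s))$ is independent of $P$ and contains each element of $B$
with probability $q_s=(1+s/L)/3$. Apply \eqref{eq:sample} to this set and
to its complement in $B$, and use Lemma~\ref{lem:slack}. For every
$X\subseteq O$ we obtain
\[
 (1-q_s)f(X)\le\E f\bigl(X\cup Y(J(s))\bigr)\le(1-q_s)f(X)+4\eta .
\]
Hence
\begin{equation}\label{eq:split}
 G_k(s)=(1-q_s)\mu_k+e_k(s),\qquad 0\le e_k(s)\le12\eta .
\end{equation}
We substitute \eqref{eq:split} into \eqref{eq:blocksum} and bound the two
contributions separately.

\paragraph{The error terms.}
Given the layers, the increments $Y(J(s))\setminus Y(J(s-1))$, $s\in[L]$,
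are disjoint and exchangeable. Diminishing returns makes $G_k$, and hence
$e_k$, concave in $s$. Since $e_k(0)\ge0$, it follows that
$e_k(r+1)\le(1+1/r)e_k(r)$ for $1\le r<L$.

The errors contribute two sums of the form
$\sum_k\alpha_k[e_k(r_k)-e_{k-1}(r_k)]$. In both, $r_{k+1}=r_k+1$,
$r_k\ge L/4$, $1\le\alpha_k\le2$, and $0\le\alpha_{k+1}-\alpha_k\le2/L$.
Summation by parts bounds each sum below by
\[
 -\alpha_1e_0(r_1)-\sum_{k=1}^{h-1}\bigl[\alpha_{k+1}e_k(r_k+1)-\alpha_ke_k(r_k)\bigr]
 \ge-24\eta-h\cdot\frac{10}L\cdot12\eta\ge-39\eta .
\]
After division by $6$, the total loss is at most $13\eta$.

\paragraph{The main terms.}
After division by $6$, the coefficient of $\mu_k-\mu_{k-1}$ is
\[
 \frac{(1-q_{s_k})+(1+z_k)(1-q_{s_k-1})}6
 =\frac14+\frac1{36}\left(\frac1L-\frac{1-z_k}L-(1-z_k)^2\right).
\]
Since $0\le1-z_k\le(2h-1)/L$, the two subtracted terms total at most
$4h^2/L^2=1/(2L)$. Thus the coefficient is at least $1/4+1/(72L)$.

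Optimality gives $f(o\mid O\setminus\{o\})\ge0$ for $o\in O$. So $f$ is
monotone on subsets of $O$, and $\mu_k\ge\mu_{k-1}$. By \eqref{eq:sample},
$\E f(O\setminus P)\ge M/3$. Lemma~\ref{lem:slack} then gives
$\E f(P)\le2M/3+2\eta$, so $\mu_h-\mu_0\ge M-6\eta$. Altogether,
\[
 \E\sum_i(w_i)_+\ge\left(\frac14+\frac1{72L}\right)(M-6\eta)-13\eta
 \ge\left(\frac14+\frac1{72L}\right)M-15\eta.\qedhere
\]
\end{proof}

\subsection{Fully dynamic implementation and choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose
\[
 h=\lceil K^{1/3}/2\rceil,\qquad K'=hL=8h^3,\qquad
 r=\lceil N^{1/K}\rceil,\qquad \xi=10^{-6}K^{-2/3}.
\]
Then $K\le K'\le8K$ and $L\le8K^{2/3}$.

In each window, maintain cohorts $C_1,\ldots,C_{K'}$, with all initial
elements in $C_1$. Put $p_j=r^{K'-j}$. At the $n$th insertion into the
window, take the least $j$ such that $p_j$ divides $n$. Move the new
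element and all of $C_{j+1},\ldots,C_{K'}$ into $C_j$. A deletion just
removes the element from its cohort.

Draw $J$ once, and draw the layer of an element when it arrives. Maintain
the layered chain by Lemma~\ref{lem:chain}. A merge into $C_j$ deletes a
suffix of the chain and appends the sampled part of the new $C_j$. Also
maintain a uniform subset $R$ of the window. Answer with the better of $R$
and the set $S$ of Lemma~\ref{lem:chain}.

After a merge into $C_j$ we have $|C_j|\le rp_j$. For $j=1$ this follows
from $N\le r^{K'}$. For $j>1$, all elements of $C_j$ arrived after the last
multiple of $p_{j-1}=rp_j$. The first $n$ insertions cause at most $n/p_j$
merges into $C_j$, and hence at most $nK'r$ appends in all. Multiplying by
the cost per append and by the number of windows per element gives the
query bound.

Fix a time and let $U$ be the selected window. Its cohorts depend only on
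$f$ and the updates, so Theorem~\ref{thm:layer} applies. Together with
Lemmas~\ref{lem:window} and~\ref{lem:chain}, it gives
\[
 \E f(S)\ge\left(\frac14+\frac1{72L}-8\xi\right)M-15\eta,\qquad
 \E f(R)=\frac{M+\eta}4 .
\]
Weighting these by $1/61$ and $60/61$ cancels $\eta$. Since
$M\ge(1-2\xi)\OPT_t$, the ratio is at least
\[
 \frac14+\frac1{4392L}-\xi\ge\frac14+\frac1{35136K^{2/3}}-\xi
 \ge\frac14+\frac1{40000K^{2/3}}.\qedhere
\]
\end{proof}

For $\log^5N\le u\le N$, take $K=\lceil20\log N/\log u\rceil$. The amortized
cost is then $O(u^{1/20}\log^{14/3}N)=O(u^{59/60})$, which is at most $u$
for large $N$. In the same range, $\log(u\log N)=O(\log u)$. Thus parts (a)
and (b) of Theorem~\ref{thm:main} imply its first assertion.

\section{Limitations of fully dynamic algorithms}\label{sec:lower}

Both lower bounds use a fixed update sequence and a random function. The
algorithm may query any subset of the ground set at any time.

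\subsection{Counting the possible outputs}

\begin{lemma}[Few answers, few outputs]\label{lem:count}
Fix an update sequence and $0<\zeta<1$. Let $f$ be a random function whose
values lie in a fixed set of at most $R$ numbers. Give each feasible
sequence $\mathbf S$ of outputs a score $\Phi_f(\mathbf S)\in[0,1]$.
Suppose that for each fixed $\mathbf S$ the score has mean at most $\beta$.
Suppose also that it is a sum of independent variables lying in intervals
whose squared lengths total at most $1/Z$. If an algorithm makes at most
$q$ expected queries and
\begin{equation}\label{eq:count}
 (q/\zeta)\log R+\log(1/\zeta)\le2\zeta^2Z,
\end{equation}
then its expected score is at most $\beta+3\zeta$.
\end{lemma}
\begin{proof}
The algorithm exceeds $q/\zeta$ queries with probability at most $\zeta$.
For fixed coins, the remaining executions produce at most $R^{q/\zeta}$
output sequences. By Hoeffding's inequality, each of these sequences scores
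above $\beta+\zeta$ with probability at most $e^{-2\zeta^2Z}$. By
\eqref{eq:count}, the probability that any of them does is at most $\zeta$.
\end{proof}

\subsection{Acyclic digraphs with small directed cuts}

We superpose transitive tournaments on sliding intervals. Their weights
taper quadratically, so that the imbalance between outgoing and incoming
weight is spread over the whole vertex set.

\begin{lemma}[Tapered tournaments]\label{lem:dag}
Let $\ell\ge2$ and $K\ge3\ell^3$ be integers. There are nonnegative
integers $w_{jk}$, $1\le j<k\le K$, with sum $0<W\le K^5$, such that
\[
 \sum_{j<k}w_{jk}\,x_k(1-x_j)\le\left(\frac14+\frac4{\ell^2}\right)W
 \qquad\text{for all }x\in[0,1]^K .
\]
\end{lemma}
\begin{proof}
Put $n=\ell^3$ and $L=\ell^2$. For $t\in\mathbb Z$, let $a_t=(n-|t|)_+$ and
$I_t=\{t,\ldots,t+L-1\}$. Define $w_{jk}=\sum_{t:\,j,k\in I_t}a_t^2$. Only
$2n+L-2\le K$ consecutive indices are involved, and they can be shifted
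into $[K]$. With $Q=\sum_ta_t^2=(2n^3+n)/3$, we have $W=\binom L2Q$. Hence
$L^2n^3/6\le W\le\ell^{13}\le K^5$.

Put $\sigma_j=2x_j-1$, extended by zero to all integers, and
$s_t=\sum_{j\in I_t}\sigma_j$. Then
\begin{equation}\label{eq:expand}
 4\sum_{j<k}w_{jk}x_k(1-x_j)-W
 =\sum_{j<k}w_{jk}(\sigma_k-\sigma_j)-\sum_{j<k}w_{jk}\sigma_j\sigma_k .
\end{equation}
The products $\sigma_j\sigma_k$ over pairs in $I_t$ sum to at least
$(s_t^2-L)/2$. The quadratic part of \eqref{eq:expand} is therefore at most
$LQ/2-\frac12\sum_ta_t^2s_t^2$.

For the linear part, put $b_t=a_{t-1}^2-a_t^2$ and
\[
 \Delta_l=\sum_ta_t^2(\sigma_{t+l+1}-\sigma_{t+l})=\sum_tb_t\sigma_{t+l}.
\]
The linear part equals $\sum_{l=0}^{L-2}(l+1)(L-1-l)\Delta_l$, and these
coefficients total at most $L^3/6$. We have
\[
 |\Delta_{l+1}-\Delta_l|\le\sum_t|b_t-b_{t-1}|=4(2n-1).
\]
So each of $\Delta_0,\ldots,\Delta_{L-1}$ is within $8nL$ of their mean,
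which is $L^{-1}\sum_tb_ts_t$. Moreover $|b_t|\le2a_t+1$ and $|s_t|\le L$,
and only $2n$ of the $b_t$ are nonzero. Hence
$|\Delta_l|\le(2/L)\sum_ta_t|s_t|+9nL$.

Consequently, \eqref{eq:expand} is at most
\[
 \frac{LQ}2+\frac32nL^4+\sum_{|t|<n}\left(\frac{L^2}3a_t|s_t|-\frac12a_t^2s_t^2\right)
 \le\frac{LQ}2+2nL^4,
\]
because each summand is at most $L^4/18$. Dividing by $W$ gives at most
$1/(L-1)+12L^2/n^2\le16/\ell^2$.
\end{proof}

\subsection{A tree of hidden sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $r=\lceil8u\log^6N\rceil$ and $K=\lfloor\log N/\log r\rfloor$. Then
$K\le\log N$ and $r^K\le N$. If $K<24$, the claimed bound is trivial.
Otherwise take the weights of Lemma~\ref{lem:dag} with
$\ell=\lfloor(K/3)^{1/3}\rfloor$.

\paragraph{The instance.}
Consider the complete $r$-ary tree with levels $1,\ldots,K$, the root being
at level $1$. A node $v$ at level $j$ owns a set $C_v$ made of $r^{K-j}$
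groups of $K$ elements. These sets are disjoint, so the ground set has
$K^2r^{K-1}\le N$ elements. Traverse the tree depth first, inserting $C_v$
on entering $v$ and deleting it on leaving. There are $2K^2r^{K-1}$ updates.

Each nonroot node $v$ has a hidden set $H_v$, which contains one uniform
element from every group of its \emph{parent}. All these choices are
independent. Let $v_1,\ldots,v_k=v$ be the path from the root to $v$. For
each $j<k$, add an arc from every element of $C_v$ to every element of
$H_{v_{j+1}}\subseteq C_{v_j}$, of weight $w_{jk}/(|C_v||H_{v_{j+1}}|)$.
Let $f(S)$ be the weight of the arcs leaving $S$.

The values of $f$ are multiples of $(Kr^{K-1})^{-2}$ and are at most
$r^{K-1}W\le N$. So they lie in a fixed set of at most $R=N^4$ numbers.

\paragraph{The score.}
Consider the moment when the set of a leaf $v_K$ has been fully inserted.
For an active set $S$, let $x_j$ be the fraction of $C_{v_j}$ in $S$, and
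let $z_j$ be the fraction of $H_{v_{j+1}}$ in $S$. Then
\[
 f(S)=\sum_{j<k}w_{jk}\,x_k(1-z_j)\le W .
\]
Omitting exactly the hidden sets of this path gives value at least
$(1-1/K)W$. Define the score as the average of $f(S_t)/W$ over these
moments, one for each leaf. An algorithm of ratio $\rho$ has expected score
at least $(1-1/K)\rho$.

Now fix the outputs. Then $\E z_j=x_j$, so the mean score is at most
$1/4+4/\ell^2$ by Lemma~\ref{lem:dag}. The score is a constant plus one
independent term for each random choice. The nodes at level $j+1$ make
$r^j\cdot r^{K-j}=r^K$ choices. Each choice affects an $r^{-j}$ fraction of
the leaves, and changes $z_j$ at those leaves by at most $r^{j-K}$. Its term
therefore lies in an interval of length $r^{-K}W_j/W$, where
$W_j=\sum_kw_{jk}$. The squared lengths total at most $r^{-K}$.

\paragraph{The bound.}
Apply Lemma~\ref{lem:count} with $Z=r^K$, $\zeta=1/K$, and
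$q=2uK^2r^{K-1}$. Since $r\ge8uK^5\log N$, each term on the left of
\eqref{eq:count} is at most $r^K/K^2$. We obtain
\[
 \left(1-\frac1K\right)\rho\le\frac14+\frac4{\ell^2}+\frac3K .
\]
Thus $\rho\le1/4+O(K^{-2/3})$, where $1/K=O(\log(u\log N)/\log N)$.
\end{proof}

\subsection{A barrier below one half}

Two levels suffice for a weaker bound on the ratio if the second level is
itself a hard static instance.

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
Let $g$ be a large integer depending on $\eps$, and put $\zeta=1/g$. Let $n$
be the largest multiple of $g$ that is at most $N/2$, and let
$m=\lceil3g^2\log N\rceil$.

\paragraph{The instance.}
The ground set consists of a set $C$, made of $n/g$ groups of size $g$, and
sets $D_1,\ldots,D_n$, each made of $m$ pairs. Insert $C$, and then insert
and delete each $D_k$ in turn. For each $k$, let $H_k$ contain one uniform
element from each group of $C$. Let $Y_k$ contain one uniform element from
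each pair of $D_k$. All choices are independent.

For a set $S$, let $x,z_k,y'_k,y''_k$ be the fractions of
$C,H_k,Y_k,D_k\setminus Y_k$ that lie in $S$. Put $y_k=(y'_k+y''_k)/2$,
$\Delta_k=(y'_k-y''_k)/2$, and $\varphi(\Delta)=(|\Delta|-\zeta)_+^2$. Define
\begin{gather*}
 a_k=2y_k-2y_k^2+2\varphi(\Delta_k),\qquad b_k=2y_k-y_k^2+\varphi(\Delta_k),\\
 f(S)=5x+6\sum_{k=1}^n\bigl[a_k+b_k(1-z_k)\bigr].
\end{gather*}
Let $\tilde f$ be defined in the same way with $\varphi=0$. It does not
depend on the sets $Y_k$.

Both functions are nonnegative. The derivative $\varphi'$ is nondecreasing
and $2$-Lipschitz. Hence the partial derivatives
$\pm\varphi'(\Delta_k)/2-y_k$ of $\varphi(\Delta_k)-y_k^2$ are nonincreasing
in both $y'_k$ and $y''_k$, so $a_k$ and $b_k$ are submodular. The partial
derivatives of $b_k$ are at least $1-y_k-|\Delta_k|\ge0$, so $b_k$ is
monotone. In the product $b_k(1-z_k)$, the marginal of an element of $D_k$
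is thus a product of two nonnegative nonincreasing factors. The marginal of
an element of $H_k$ is $-b_k/|H_k|$, which is also nonincreasing. Therefore
$f$ and $\tilde f$ are submodular.

When $C\cup D_k$ is active, only the $k$th summand can be nonzero. Since
$\varphi(\Delta)\le\Delta^2$, we have $a_k\le y'_k+y''_k-2y'_ky''_k\le1$ and
$b_k\le y'_k+y''_k-y'_ky''_k\le1$. So $\tilde f\le f\le17$ on active sets.
Since $\varphi(1/2)\ge1/4-\zeta$,
\[
 f\bigl((C\setminus H_k)\cup Y_k\bigr)\ge17-23\zeta .
\]
Score an execution by its average output value at the $n$ moments when some
$D_k$ is fully inserted, divided by $17$.

\paragraph{The execution on $\tilde f$.}
For a fixed output, $\E z_k=x$. Writing $y=y_k$, its expected value is
\[
 5x+12y(1-y)+6(2y-y^2)(1-x).
\]
This is affine in $x$. It equals $24y-18y^2\le8$ at $x=0$, and
$5+12y(1-y)\le8$ at $x=1$. Each of the $n^2/g$ choices defining the sets
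$H_k$ contributes to the score a term in an interval of length $g/n^2$. The
values of $\tilde f$ are multiples of $1/(4m^2n)$ and are $O(n)$, so we may
take $R=N^3$. The algorithm makes at most $q=5umn$ expected queries. With
$Z=n^2/g$, condition \eqref{eq:count} holds for $u\le c_\eps N/\log^2N$,
provided $c_\eps$ is small and $N$ is large. By Lemma~\ref{lem:count}, the
expected score on $\tilde f$ is at most $8/17+3\zeta$.

\paragraph{The execution on $f$.}
Except with probability $\zeta$, the execution on $\tilde f$ makes at most
$q/\zeta\le N^3$ queries. Its queries and outputs are independent of the
sets $Y_k$. For a fixed set and a fixed $k$, Hoeffding's inequality gives
$\Pr\{|\Delta_k|>\zeta\}\le2e^{-2\zeta^2m}\le2N^{-6}$. Hence, except with
probability $2\zeta$, the functions $f$ and $\tilde f$ agree on all its
queries and scored outputs. In that case the execution on $f$ with the same
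coins is identical. A ratio $\rho$ therefore satisfies
$(17-23\zeta)\rho\le8+85\zeta$. Taking $g$ large finishes the proof.
\end{proof}

\section{One-sided and square-root updates}\label{sec:one}

We use randomized double greedy~\cite{BFNS15} with the following guarantee,
proved in this form in~\cite[Lemma~3.1]{Haj26}.

\begin{lemma}[Weighted double greedy]\label{lem:dg}
Given disjoint sets $G$ and $D$, randomized double greedy makes $O(|D|+1)$
queries and returns a set $G'$ with $G\subseteq G'\subseteq G\cup D$. For
every $Y\subseteq D$ and all $\theta,\phi\ge0$ with $\theta\phi\ge1/4$,
\[
 (1+\theta+\phi)\E f(G')\ge f(G\cup Y)+\theta f(G)+\phi f(G\cup D).
\]
\end{lemma}

\subsection{Random padding}

Fix an ordered list $i_1,\ldots,i_n$ of distinct elements. Put
$P_a=\{i_1,\ldots,i_a\}$ and $M_a=\OPT(P_a)$. Color the elements
independently and uniformly with $k\ge4$ colors, obtaining classes
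$R_1,\ldots,R_k$. Define
\[
 \omega_a=|f(i_a\mid P_{a-1})|+\frac1k\sum_{j=1}^k\bigl(f(i_a\mid R_j\cap P_{a-1})\bigr)_+,
 \qquad \omega(a,b)=\sum_{a<c\le b}\omega_c .
\]

\begin{lemma}[Padding]\label{lem:pad}
We have $\E\,\omega(0,b)\le(k+2)M_b$. For every coloring, all $a\le b$, and
all $S\subseteq P_b$,
\[
 \max_jf\bigl((S\cup R_j)\cap P_a\bigr)\ge\left(1-\frac1k\right)f(S)-\omega(a,b),
 \qquad f(P_a)\le f(P_b)+\omega(a,b).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mass}, the first terms of $\omega_1,\ldots,\omega_b$ total at
most $2M_b$. The color of $i_a$ is independent of $R_j\cap P_{a-1}$, so
inside the expectation the factor $1/k$ may be replaced by
$\mathbf 1_{i_a\in R_j}$. For each $j$, the resulting sum over $a\le b$ is
the positive mass of the chain $R_j\cap P_b$, which is at most $M_b$. This
proves the first claim.

By \eqref{eq:sample}, the average over $j$ of $f((S\cup R_j)\cap P_b)$ is at
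least $(1-1/k)f(S)$. Remove $i_b,\ldots,i_{a+1}$ in this order. By
diminishing returns, removing $i_c$ lowers the $j$th value by at most
$(f(i_c\mid R_j\cap P_{c-1}))_+$. Averaging over $j$ proves the second
claim. The third follows by telescoping.
\end{proof}

\subsection{Insertions only and deletions only}

\begin{proposition}[One-sided maintenance]\label{prop:one}
Let $\xi=1/k$. Suppose that a subset $C$ of one window receives only
insertions or only deletions, and that $n$ elements are involved in all.
With $O(nk^3\log^2(kN))$ expected queries, one can maintain $S\subseteq C$
such that $\E f(S)\ge(1/2-33/k)\OPT(C)$ at every time. For deletions,
\begin{equation}\label{eq:core}
 \E f(S)\ge\left(\frac12-\frac{33}k\right)\OPT(C)+\frac14f(C).
\end{equation}
\end{proposition}
\begin{proof}
List the elements in order of insertion, or in reverse order of deletion,
so that $C$ is always a prefix $P_a$. The list is independent of the
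colors. The decremental algorithm will not need to know it.

A \emph{rebuild} on $P_b$ runs double greedy $\lceil k\log(k(N+1))\rceil$
times with $G=\varnothing$ and $D=P_b$, and outputs the best set $S^*$. Call
it \emph{good} if
\[
 f(S^*)\ge\tfrac12M_b+\tfrac14f(P_b)-M_b/k .
\]
In that case $f(S^*)\ge M_b/4$. Apply Lemma~\ref{lem:dg} with
$\theta=\phi=1/2$. Since all values lie in $[0,M_b]$, one run meets the
displayed bound with probability at least $1/k$. There are at most $N+1$
rebuilds, so the expected number of bad ones is at most $1/k$. Both
algorithms begin with a rebuild.

\paragraph{Insertions.}
Suppose the last rebuild was on $P_a$ and now $C=P_b$. Rebuild if
$\omega(a,b)>f(S^*)/k$. Otherwise keep $S^*$. In the latter case,
Lemma~\ref{lem:pad} applied to an optimum of $P_b$ gives
$(1-1/k)M_b\le(1+1/k)M_a$. If the last rebuild was good, then
$f(S^*)\ge(1/2-2/k)M_b$.

\paragraph{Deletions.}
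Suppose the last rebuild was on $P_b$ and now $C=P_a$. Let $S$ be the best
of the sets $(S^*\cup R_j)\cap P_a$. Rebuild if
\[
 f(S)<(1-2/k)f(S^*)\qquad\text{or}\qquad f(P_a)>f(P_b)+f(S^*)/k .
\]
By Lemma~\ref{lem:pad}, either event implies $\omega(a,b)>f(S^*)/k$.
Otherwise output $S$. If the last rebuild was good, then
$M_b\ge M_a\ge f(S)\ge M_b/8$, and
\[
 f(S)\ge\tfrac12M_b+\tfrac14f(P_a)-4M_b/k\ge\tfrac12M_a+\tfrac14f(P_a)-32M_a/k .
\]
In both algorithms, bad rebuilds cost at most a further $\OPT(C)/k$ in
expectation.

\paragraph{Query complexity.}
For $a\ge1$, the values $M_a$ are nondecreasing and lie in
$[A/(kN),(N+1)A]$, where $A$ is the scale of the window. Split $[n]$ into
$O(\log(kN))$ intervals on each of which $M_a$ varies by a factor of at most
two. Consider an interval with last index $e$. Two consecutive rebuilds
within it, the earlier of which is good, are separated by $\omega$-weight at
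least $M_e/(8k)$. By Lemma~\ref{lem:pad}, the expected number of such pairs
is at most $8k(k+2)$. Hence there are $O(k^2\log(kN))$ rebuilds in
expectation. Each takes $O(nk\log(kN))$ queries, and each update takes
$O(k)$ further queries.
\end{proof}

Run this algorithm on every window with $k=\lceil34/\eps\rceil$.
Lemma~\ref{lem:window} then gives Theorem~\ref{thm:one}.

\subsection{Square-root updates with a stronger core}\label{sec:sqrt}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
Take $\xi=1/k$. In each window, start a new epoch after every
$\lceil\sqrt N\rceil$ updates of that window. The surviving elements from
the start of the epoch form the core $C$, and later insertions form the
buffer $D$. Maintain $S\subseteq C$ by Proposition~\ref{prop:one}. If this
structure uses $k$ times the bound on its expected number of queries, stop
it and use $S=\varnothing$ for the rest of the epoch. By Markov's
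inequality, \eqref{eq:core} still holds with $34$ in place of $33$.

After each update, draw $P=C(1/3)$. Run double greedy on $D$ once with base
$P$ and once with base $S$. Output the best of $S$ and the two results. An
epoch costs $\widetilde O_k(N)$ queries for the core, which we charge to the
preceding epoch or, for the first epoch, to the initial elements. Each
update costs $O(\sqrt N)$ more. This proves the query bound.

Fix a time and an optimum $O$ of the selected window. Put $M=f(O)$,
$X=O\cap C$, $Y=O\cap D$, and $Z=C\setminus O$, and write unions by
juxtaposition. Let $\Gamma$ be the expected value of the output, and let
$\sigma=\E f(S)$. For $H\subseteq D$, the corner bound gives
\[
 9\E f(PH)\ge4f(H)+2f(XH)+2f(ZH)+f(CH).
\]
Use Lemma~\ref{lem:dg} for the base $P$ with $(\theta,\phi)=(1/4,1)$, and
drop some nonnegative terms:
\[
 \tfrac{81}4\Gamma\ge4f(Y)+2M+2f(ZY)+f(CY)+\tfrac12f(X)+\tfrac14f(C)+4f(D)+2f(XD).
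\]
Submodularity and nonnegativity give
\[
 f(ZY)+f(D)\ge f(Y),\qquad f(CY)+f(D)\ge f(Y),\qquad f(CY)+f(XD)\ge M .
\]
Using each of these twice, and then $f(Y)\ge M-f(X)$, we get
\begin{equation}\label{eq:first}
 \tfrac{81}4\Gamma\ge12M-\tfrac{15}2f(X)-3f(CY)+\tfrac14f(C).
\end{equation}
Next, diminishing returns gives $f(SY)\ge f(S)+f(CY)-f(C)$ and
$f(SD)\ge f(S)-f(C)$. Lemma~\ref{lem:dg} for the base $S$ with
$(\theta,\phi)=(3/4,1/3)$ therefore yields
\begin{equation}\label{eq:second}
 \tfrac{25}4\Gamma\ge3f(CY)+\tfrac{25}4\sigma-4f(C).
\end{equation}
Add \eqref{eq:first}, \eqref{eq:second}, and
$\frac{35}4\Gamma\ge\frac{35}4\sigma$. By the guarantee for the core,
\[
 \tfrac{141}4\Gamma\ge12M+15\left(\sigma-\tfrac12f(X)-\tfrac14f(C)\right)
 \ge\left(12-\frac{510}k\right)M .
\]
Hence $\Gamma\ge(16/47-15/k)M$. By Lemma~\ref{lem:window}, the choice
$k=\max\{4,\lceil16/\eps\rceil\}$ gives ratio $16/47-\eps$.
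\end{proof}

{\small
\begin{thebibliography}{BGHJM26}
\bibitem[Agg26]{Agg26} V.~Aggarwal. Tight bounds for non-monotone submodular
maximization under a cardinality constraint with constant recourse.
arXiv:2611.20257, 2026.
\bibitem[AGGYZ23]{AGGYZ23} J.~Ai, S.~Gerke, G.~Gutin, A.~Yeo, and Y.~Zhou.
Bounds on maximum weight directed cut. arXiv:2304.10202, 2023.
\bibitem[ABGLS07]{ABGLS07} N.~Alon, B.~Bollob\'as, A.~Gy\'arf\'as, J.~Lehel,
and A.~Scott. Maximum directed cuts in acyclic digraphs.
\emph{J. Graph Theory}, 55(1):1--13, 2007.
\bibitem[BGHJM26]{BGHJM26} K.~Banihashem, S.~Goudarzi, M.~Hajiaghayi,
P.~Jabbarzade, and M.~Monemizadeh. When streaming fails: Dynamic algorithms
for unconstrained submodular maximization. In \emph{NeurIPS}, 2026.
Results quoted from~\cite{Haj26}.
\bibitem[BFNS15]{BFNS15} N.~Buchbinder, M.~Feldman, J.~Naor, and
R.~Schwartz. A tight linear time $(1/2)$-approximation for unconstrained
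submodular maximization. \emph{SIAM J. Comput.}, 44(5):1384--1402, 2015.
\bibitem[BFS15]{BFS15} N.~Buchbinder, M.~Feldman, and R.~Schwartz. Online
submodular maximization with preemption. In \emph{SODA}, 2015.
arXiv:1501.05801.
\bibitem[CP22]{CP22} X.~Chen and B.~Peng. On the complexity of dynamic
submodular maximization. In \emph{STOC}, pages 1685--1698, 2022.
\bibitem[Edm70]{Edm70} J.~Edmonds. Submodular functions, matroids, and
certain polyhedra. In \emph{Combinatorial Structures and Their
Applications}, pages 69--87. Gordon and Breach, 1970.
\bibitem[FMV11]{FMV11} U.~Feige, V.~S. Mirrokni, and J.~Vondr\'ak. Maximizing
non-monotone submodular functions. \emph{SIAM J. Comput.},
40(4):1133--1153, 2011.
\bibitem[Haj26]{Haj26} M.~T. Hajiaghayi. Fully dynamic unconstrained
submodular maximization. arXiv:2610.38865, 2026.
\bibitem[LFKK22]{LFKK22} W.~Li, M.~Feldman, E.~Kazemi, and A.~Karbasi.
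Submodular maximization in clean linear time. In \emph{NeurIPS}, 2022.
arXiv:2006.09327.
\end{thebibliography}}
\end{document}
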